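\documentclass{llncs}
\usepackage{amsmath,amssymb}
\begin{document}
\pagestyle{headings}
\mainmatter
\title{Almost periodic sequences with complex substrings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Almost periodic sequences with complex substrings}
\institute{}
\maketitle

\begin{abstract}
Rumyantsev and Ushakov proved that for every $\alpha<1$ there is an almost
periodic binary sequence in which all substrings of large length~$n$ have
Kolmogorov complexity at least~$\alpha n$.

We give a short self-contained proof. One counting inequality, applied at a
point of maximum, shows that strings of low complexity can be avoided. Then
a rule with two cases writes down the sequence bit by bit. The proof needs
no local lemma, no symmetry of information, no compactness theorem and no
minimal subshift.

The same two steps prove the combinatorial and multidimensional versions of
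the theorem.
\end{abstract}

\section{Forbidden strings}

Throughout, $\alpha$ is a real number with $0<\alpha<1$. Suppose that some
binary strings are declared forbidden: those of length~$n$ form a
set~$F_n$, and $\#F_n=O(2^{\alpha n})$.

We want to keep all long forbidden strings out of an infinite
sequence~$\omega$. We also want $\omega$ to be \emph{almost periodic}: for
each substring~$x$ of~$\omega$ there should be a~$k$ such that $x$ occurs
in all $k$-bit substrings of~$\omega$. Rumyantsev and Ushakov~\cite{ru}
showed that the two requirements are compatible:

\begin{proposition}\label{forbidden}
For some $N$ and some almost periodic binary sequence~$\omega$, no element
of $\bigcup_{n>N}F_n$ is a substring of~$\omega$.
\end{proposition}

Let $\mathrm{K}(x)$ be the Kolmogorov complexity of~$x$, that is, the
minimal length of a program with output~$x$ (see~\cite{lv}). The main
result of~\cite{ru} is the case where the forbidden strings are the
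compressible ones:

\begin{proposition}\label{main}
For some $N$ and some almost periodic binary sequence~$\omega$, the
inequality
$$
\mathrm{K}(x)\ge\alpha|x|
$$
holds for all substrings $x$ of~$\omega$ with length $|x|>N$.
\end{proposition}

Without almost periodicity this is Levin's lemma~\cite{dls}. The proof
in~\cite{ru} strengthens that lemma to conditional complexity, repeats
blocks of the resulting sequence periodically, and uses symmetry of
information to bound the loss in complexity.

A shorter proof can be assembled from known results. First one finds
arbitrarily long strings without forbidden substrings, using the local
lemma~\cite{ru}, a potential function~\cite{miller},
compression~\cite{shen} or counting~\cite{rampersad,rosenfeld}. Second,
compactness turns these strings into a nonempty closed shift-invariant set
of sequences. Third, one passes to a minimal set of this kind inside it.
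Fourth, one checks, by compactness again, that the elements of a minimal
set are almost periodic. The last two steps go back to
Birkhoff~\cite{birkhoff}; see also~\cite{mps,day}.

We do the first step by counting (Section~\ref{counting}), with the choice
of a maximum in place of the usual induction. The other three steps are
replaced by a single rule for choosing the next bit
(Section~\ref{construction}). None of the results cited above is used in
the proofs.

We say that a string or a sequence \emph{avoids} a set~$G$ of strings if
none of its substrings is in~$G$. The set~$G$ is \emph{avoidable} if
arbitrarily long finite strings avoid it.

\section{Counting argument}\label{counting}

Take any $\beta$ with $2^\alpha<\beta<2$. The series
$\sum_k\#F_k\,\beta^{1-k}$ converges, so for some $N\ge1$ we have
\begin{equation}\label{tail}
\beta+\sum_{k>N}\#F_k\,\beta^{1-k}<2.
\end{equation}

\begin{proposition}\label{avoidable}
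The set $F=\bigcup_{k>N}F_k$ is avoidable.
\end{proposition}

Let $a_n$ be the number of $n$-bit strings that avoid~$F$; thus $a_0=1$.
Suppose that only finitely many $a_n$ are nonzero, and choose $n$ that
maximizes $a_n/\beta^n$. Then $a_n>0$, and $a_m\le\beta^{m-n}a_n$ for
all~$m$.

Append a bit, in both possible ways, to each $n$-bit string that
avoids~$F$. Each of the $2a_n$ results either avoids~$F$ or has the
form~$yz$, where $y$ avoids~$F$ and $z\in F$. Therefore
$$
2a_n\le a_{n+1}+\sum_{N<k\le n+1}\#F_k\,a_{n+1-k}
\le\Bigl(\beta+\sum_{k>N}\#F_k\,\beta^{1-k}\Bigr)a_n<2a_n.
$$
This contradiction proves Proposition~\ref{avoidable}.

\section{Construction of the sequence}\label{construction}

\begin{proposition}\label{rule}
Every avoidable set~$F$ is avoided by some almost periodic sequence.
\end{proposition}

We maintain a set~$G$ of strings and a string~$u$ (the bits written so far)
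such that
\begin{equation}\label{invariant}
G\text{ is avoidable, but }G\cup\{u\}\text{ is not.}\tag{$*$}
\end{equation}
At the start $G=F$ and $u$ is the empty string, which occurs in every
string. Then the following rule is applied again and again:
\begin{quote}
\emph{If $G\cup\{u0\}$ is not avoidable, replace $u$ by~$u0$.\\
Otherwise, add $u0$ to~$G$ and replace $u$ by~$u1$.}
\end{quote}
The first case clearly preserves~\eqref{invariant}. In the second case the
new set $G\cup\{u0\}$ is avoidable by assumption. The set $G\cup\{u0,u1\}$
is not: if a nonempty string avoids it, then deleting the last bit leaves a
string that avoids $G\cup\{u\}$. So \eqref{invariant} is preserved here
too.

Let $G_i$ and $u_i$ be the values after $i$~steps, and let $\omega$ be the
sequence with prefixes~$u_i$. By~\eqref{invariant} there is a~$k_i$ such
that every string of length at least~$k_i$ that avoids~$G_i$
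contains~$u_i$. Such strings exist, so $u_i$ itself avoids~$G_i$. The
sets~$G_i$ increase, so $u_j$ avoids~$G_i$ for all $j\ge i$. Hence $\omega$
avoids every~$G_i$, including $G_0=F$.

It follows that every $k_i$-bit substring of~$\omega$ contains~$u_i$. Since
each substring of~$\omega$ occurs in some~$u_i$, the sequence is almost
periodic, q.e.d.

\section{Proof of the main result}

Propositions~\ref{avoidable} and~\ref{rule} together give
Proposition~\ref{forbidden}. Apply it to
$$
F_n=\{x\in\{0,1\}^n:\mathrm{K}(x)<\alpha n\}.
$$
Fewer than $2^{\alpha n+1}$ programs are shorter than~$\alpha n$, and each
of them has at most one output, so $\#F_n=O(2^{\alpha n})$. This proves
Proposition~\ref{main}, for plain and prefix complexity alike, and relative
to any oracle.

\section{Multidimensional case}

Fix $d\ge1$. A \emph{pattern} is a map from a finite subset
of~$\mathbb{Z}^d$ to $\{0,1\}$. A \emph{cube} of side~$k$ is a translate of
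$\{0,\dots,k-1\}^d$, and a \emph{block} of side~$k$ is a pattern whose
domain is such a cube. The complexity of a block is that of the list of its
$k^d$~bits in the lexicographic order of positions.

Let $y$ be a pattern or a map $\mathbb{Z}^d\to\{0,1\}$. A pattern~$x$
\emph{occurs} in~$y$ if some translate of~$x$ is a restriction of~$y$, and
$y$ \emph{avoids} a set~$G$ of patterns if no element of~$G$ occurs in~$y$.
The set~$G$ is \emph{avoidable} if arbitrarily large blocks avoid it. A map
$\omega\colon\mathbb{Z}^d\to\{0,1\}$ is \emph{almost periodic} if each
block of~$\omega$ occurs in all sufficiently large blocks of~$\omega$.

\begin{proposition}\label{multi}
For each $k$, let $F_k$ be a set of $O(2^{\alpha k^d})$ blocks of side~$k$.
Then for some~$N$ the set $F=\bigcup_{k>N}F_k$ is avoided by an almost
periodic map $\omega\colon\mathbb{Z}^d\to\{0,1\}$.

In particular, for some~$N$ there is an almost periodic~$\omega$ in which
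every block of side $k>N$ has complexity at least~$\alpha k^d$.
\end{proposition}

The second statement is the multidimensional theorem of~\cite{ru} (for
$d=1$ it gives a bi-infinite sequence). It follows from the first by
counting programs, as before. We prove the first statement in the same two
steps.

\medskip\noindent\textbf{Counting.}
Take $\beta$ with $2^\alpha<\beta<2$, and then $N\ge1$ so large that
\begin{equation}\label{tail-d}
\beta+\sum_{k>N}k^d\,\#F_k\,\beta^{1-k^d}<2.
\end{equation}
Fix any cube~$B$. For $S\subseteq B$ let $a(S)$ be the number of patterns
with domain~$S$ that avoid~$F$, and choose $S$ that maximizes
$a(S)/\beta^{\#S}$. Since $a(\emptyset)=1$, we have $a(S)>0$. So to see
that $F$ is avoidable it is enough to show that $S=B$.

Suppose that $p\in B\setminus S$, and let $T=S\cup\{p\}$. The patterns
counted by~$a(S)$ have $2a(S)$ extensions to~$T$. Of these,
$a(T)\le\beta\,a(S)$ avoid~$F$. Each of the others has a forbidden block on
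some cube~$Q$ with $p\in Q\subseteq T$. It is determined by~$Q$, this
block, and its restriction to $T\setminus Q$. The restriction avoids~$F$
because $T\setminus Q\subseteq S$. For side~$k$ there are at most $k^d$
choices of~$Q$ and $\#F_k$ choices of the block, and the maximality of~$S$
gives $a(T\setminus Q)\le\beta^{1-k^d}a(S)$. Therefore
$$
2a(S)\le\Bigl(\beta+\sum_{k>N}k^d\,\#F_k\,\beta^{1-k^d}\Bigr)a(S)<2a(S),
$$
a contradiction.

\medskip\noindent\textbf{Construction.}
List the points of~$\mathbb{Z}^d$ as $p_0,p_1,\dots$, with $p_0$ the
origin. After $i$~steps $u$ is a pattern on $\{p_0,\dots,p_{i-1}\}$, and
$u0$, $u1$ denote its two extensions to~$p_i$. Start with $G=F$ and the
empty pattern, and apply the rule of Section~\ref{construction}.

To see that \eqref{invariant} is preserved, we again need only check that
$G\cup\{u0,u1\}$ is not avoidable. For $i=0$ this is clear. For $i>0$ let
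$r$ be the maximum norm of~$p_i$. If a block of side $k>2r$ avoids
$G\cup\{u0,u1\}$, then its central block of side $k-2r$ avoids
$G\cup\{u\}$. Indeed, an occurrence of~$u$ in the central block would
extend to an occurrence of $u0$ or~$u1$ in the whole block. As
$G\cup\{u\}$ is not avoidable, neither is $G\cup\{u0,u1\}$.

Let $\omega$ be the union of the patterns~$u_i$ obtained in this way.
By~\eqref{invariant}, $u_i$ occurs in all sufficiently large blocks that
avoid~$G_i$, and such blocks exist, so $u_i$ avoids~$G_i$. Every pattern
that occurs in~$\omega$ occurs in~$u_j$ for all large~$j$, and the
sets~$G_j$ increase. Hence $\omega$ avoids every~$G_i$, including~$F$.
Therefore each~$u_i$, and with it each block of~$\omega$, occurs in all
sufficiently large blocks of~$\omega$. Proposition~\ref{multi} is proved.

\section{Remarks}

The counting inequalities are not new. The recurrence for~$a_n$ is that of
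Golod and Shafarevich~\cite{gs}, stated for words in~\cite{rampersad}, and
\eqref{tail} is Miller's condition~\cite{miller} in strict form.
Condition~\eqref{tail-d} and the count of extensions to a new point are due
to Rosenfeld~\cite{rosenfeld}. He shows by induction on~$S$ that each added
point multiplies~$a(S)$ by at least~$\beta$, and then iterates this bound
to compare $a(T\setminus Q)$ with~$a(S)$. Maximizing $a(S)/\beta^{\#S}$
gives all these comparisons at once. On the line this is only a small
change, and the real saving there comes from Section~\ref{construction}.

As a statement, Proposition~\ref{rule} is classical. It is a form of
Birkhoff's theorem, often named after Furstenberg in combinatorics on
words. The closest proof known to us is the one presented by
Day~\cite{day}. It runs through all strings and forbids each one that can
still be avoided. One then verifies that a nonempty minimal system remains
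in the limit, takes a point of it, and proves that this point is almost
periodic. Our rule borrows the idea of forbidding whatever can be
forbidden, but tests only the next prefix. The process then writes the
sequence itself, and its invariant~\eqref{invariant} is already the
recurrence property we need. The rule amounts to a lexicographically
extremal choice, which is a familiar device in combinatorics on words. We
know no published source for it, though it may be folklore.

Finally, the construction in~\cite{ru} has a feature that is not part of
the theorems stated there: each substring recurs along an arithmetic
progression. We do not claim this for the sequence constructed here.

\end{document}
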